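\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\res}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A short proof of the lower bound for the maximal order of a $p:-q$ resonant saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Liu and Yang proved that, for every resonance $p:-q$ and all large $n$, some planar system with homogeneous nonlinearities of degree $n$ has a saddle of order $(n^2-1)/d$, where $d=\gcd(n-1,p+q)$. We give a short, self-contained proof, valid for $n>2(p+q)$. Their analysis of a large matrix is replaced by counting the zeros of one polynomial in one variable, and no cases have to be distinguished. The same setting shows that the chain of ideals generated by the saddle values does not stabilize before the index $2n^2+O(n)$. Dong, Liu and Yang had obtained this for $p=1$ or $q=1$, and $3n^2/2+O(n)$ in general.
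\end{abstract}

\section{Introduction and main results}\label{intro}

In complex coordinates, a real planar system whose linear part is a rotation becomes a saddle with resonance $1:-1$, and the center-focus problem asks whether this saddle has a first integral. The same question can be put for every system
\begin{equation}\label{sys}
\dot x=px+P(x,y),\qquad \dot y=-qy+Q(x,y),
\end{equation}
where $p,q$ are coprime positive integers and the real or complex polynomials $P,Q$ contain only terms of degrees $2,\dots,n$.

The linear part of \eqref{sys} has the first integral $h=x^qy^p$. The attempt to extend it to the whole system produces a formal series $H$ with
\begin{equation}\label{H}
H=h+\text{higher-order terms},\qquad \dot H=\sum_{k\ge1}L_kh^{k+1}.
\end{equation}
The obstructions $L_k$ are the \emph{saddle values}, and the least $k$ with $L_k\neq0$ is the \emph{saddle order}. Each $L_k$ is a polynomial in the coefficients of $P$ and $Q$ (see \cite{RS} or Section~\ref{pre}), so the chain of ideals $I_k=(L_1,\dots,L_k)$ stabilizes. As in \cite{DLY}, we write $M^I(p,q,n)$ for the index at which it stabilizes and $M(p,q,n)$ for the largest finite saddle order. A subscript $h$ means that $P$ and $Q$ are required to be homogeneous of degree $n$.

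Few of these numbers are known exactly. Two examples are $M(1,1,2)=3$ \cite{Bau} and $M(1,2,2)=5$ \cite{FSZ}, and others are listed in \cite{DLY}. In arbitrary degree, Qiu and Yang \cite{QY} and Llibre and Rabanal \cite{LR} constructed weak foci of order $n^2-1$ for even $n$ and $(n^2-1)/2$ for odd $n$. Dong, Liu and Yang \cite{DLY} obtained the corresponding bound for every resonance. Our purpose is to give a simple proof of their main theorem, which we state with an explicit threshold in place of ``sufficiently big $n$''. All statements below hold for both real and complex systems.

\begin{thm}\label{T1}
Let $n>2(p+q)$ and $d=\gcd(n-1,p+q)$. There is a real system \eqref{sys}, with $P$ and $Q$ homogeneous of degree $n$, whose saddle order is exactly $(n^2-1)/d$. Hence
$$M_h(p,q,n)\ge\frac{n^2-1}{d}.$$
\end{thm}

As observed in \cite{DLY}, the denominator disappears when homogeneity of degree $n$ is not required.

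\begin{thm}\label{T2}
Let $n\ge3(p+q)$, and let $r$ be the remainder of $n$ on division by $p+q$. Then
$$M(p,q,n)\ge(n-r)^2-1.$$
\end{thm}

The two remaining theorems of \cite{DLY} concern the ideals. There the leading constant is $2$ if $p=1$ or $q=1$, and $3/2$ otherwise. We obtain $2$ for every resonance.

\begin{thm}\label{T3}
With $n$ and $d$ as in Theorem~\ref{T1},
$$M_h^I(p,q,n)\ge\frac{(n-1)\bigl(2n-3(p+q)\bigr)}{d}=\frac2d\,n^2+O(n).$$
\end{thm}

\begin{thm}\label{T4}
For every resonance $p:-q$ we have $M^I(p,q,n)\ge 2n^2+O(n)$.
\end{thm}

The general scheme is that of \cite{DLY}; for foci, compare \cite{LR}. One multiplies the linear saddle by $1-U$, with $U$ homogeneous of degree $n-1$, and perturbs it. The difficulty is to find a $U$ for which the first $n+1$ nontrivial saddle values have independent linear parts. In \cite{DLY}, $U$ is a binomial plus a second small perturbation $\mu g$. The rank is computed by block elimination and expansion in $\mu$, the polynomial $g$ is built from a family of congruences, and five exceptional cases each need their own $g$.

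The new ingredient here is the single explicit choice
$$U=x^\alpha y^\beta(x+y)^{n-1-\alpha-\beta},\qquad p\alpha-q\beta=1.$$
With it, the $m$-th linear condition says that a certain polynomial of degree at most $n+1$ vanishes at $m$, and independence follows by counting zeros. This polynomial appears when factorials are cleared from binomial coefficients, a standard device for binomial determinants; see Krattenthaler \cite[Section~2.2]{Kra}. The deduction of Theorems~\ref{T2} and~\ref{T4} follows \cite{DLY}. So does the argument for Theorem~\ref{T3}, where the improvement comes from the factor $x^\alpha y^\beta$. No result of these papers is assumed.

Section~\ref{pre} computes the linear parts of the saddle values, and Section~\ref{proofs} contains the proofs of the theorems.

\section{Preliminaries}\label{pre}

Let $D=px\partial_x-qy\partial_y$. For a formal series $G$, let $\res G$ be the sum of those terms of $G$ which are constant multiples of $1,h,h^2,\dots$. Since $D(x^iy^j)=(pi-qj)x^iy^j$, the operator $D$ kills the powers of $h$ and multiplies every other monomial by a nonzero integer. In particular,
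\begin{equation}\label{rules}
\res{DG}=0,\qquad \res{hG}=h\res G.
\end{equation}

We normalize $H$ by $\res H=h$. The part of $\dot H$ of degree $\nu>p+q$ is $DH_\nu+F_\nu$, where $H_\nu$ and $F_\nu$ are the parts of degree $\nu$ of $H$ and of $PH_x+QH_y$. As $F_\nu$ involves only the $H_\mu$ with $\mu<\nu$, equation \eqref{H} is solved recursively and uniquely by
\begin{equation}\label{rec}
DH_\nu=\res{F_\nu}-F_\nu,\qquad L_kh^{k+1}=\res{F_{(k+1)(p+q)}}.
\end{equation}
Thus the $L_k$ and the coefficients of $H$ are polynomials over $\mathbb Q$ in the coefficients of $P$ and $Q$.

\begin{remark}
As is well known, the normalization affects neither the saddle order nor the ideals. Indeed, given any two solutions $(H,L_i)$ and $(\tilde H,\tilde L_i)$ of \eqref{H}, choose a power series $\phi$ such that $G=\tilde H-\phi(H)$ satisfies $\res G=0$. Modulo $L_1,\dots,L_k$ and terms of degree above $(k+1)(p+q)$, we have $\dot G=\sum\tilde L_ih^{i+1}$, and the same recursion gives $G=0$ and $\tilde L_1=\dots=\tilde L_k=0$.
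\end{remark}

Put $n_1=(n-1)/d$ and $s=(p+q)/d$. These integers are coprime, so for integers $i,k\ge0$,
\begin{equation}\label{deg}
i(n-1)=k(p+q)\iff (i,k)=(ms,mn_1)\ \text{ for an integer } m\ge0.
\end{equation}
The next two lemmas are the counterparts of Lemma~1 and Corollary~1 of \cite{DLY}.

\begin{lemma}\label{homog}
If $P$ and $Q$ are homogeneous of degree $n$, then $L_k=0$ unless $n_1\mid k$.
\end{lemma}

\begin{proof}
Here $F_\nu$ involves only $H_{\nu-(n-1)}$. By \eqref{rec} and induction, $F_\nu$ and $H_\nu$ vanish unless $\nu=p+q+i(n-1)$ for some $i$. Now apply \eqref{deg}.
\end{proof}

Fix a real homogeneous polynomial $U$ of degree $n-1$ and consider the family
\begin{equation}\label{fam}
\dot x=px(1-U)+\frac1q\,\xi_{n+1}y^n,\qquad
\dot y=-qy(1-U)+\frac1p\sum_{j=0}^n\xi_jx^{n-j}y^j,
\end{equation}
with parameters $\xi=(\xi_0,\dots,\xi_{n+1})$. Its nonlinearities are homogeneous of degree $n$, and
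$$\dot h=x^{q-1}y^{p-1}R,\qquad\text{where}\quad R=\sum_{j=0}^{n+1}\xi_jx^{n+1-j}y^j .$$
For $m\ge1$ define the linear form
$$\ell_m(\xi)=\text{the coefficient of } x^{qmn_1+1}y^{pmn_1+1}\text{ in } RU^{ms-1}.$$

\begin{lemma}\label{linear}
The saddle values of \eqref{fam} vanish at $\xi=0$. If $\lambda_m$ denotes the linear part of $L_{mn_1}$ in $\xi$, then for every $m$ the forms $\lambda_1,\dots,\lambda_m$ span the same space as $\ell_1,\dots,\ell_m$.
\end{lemma}

\begin{proof}
At $\xi=0$ we have $\dot h=0$, so $H=h$ and all $L_k$ vanish. Let $G$ be the part of $H$ which is linear in $\xi$. By Lemma~\ref{homog}, the terms of \eqref{H} linear in $\xi$ give
$$(1-U)DG+x^{q-1}y^{p-1}R=\sum_{m\ge1}\lambda_mh^{mn_1+1}.$$
Divide by $1-U$ and use \eqref{rules}:
$$\Bigl\langle\sum_{i\ge1}x^{q-1}y^{p-1}RU^{i-1}\Bigr\rangle
=\Bigl\langle\sum_{i\ge0}U^i\Bigr\rangle\sum_{m\ge1}\lambda_mh^{mn_1+1}.$$
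The $i$-th summand on the left has degree $p+q+i(n-1)$. By \eqref{deg}, the left side is $\sum_{m\ge1}\ell_mh^{mn_1+1}$, and the first factor on the right is $1+\sum_{m\ge1}c_mh^{mn_1}$ with constants $c_m$. Hence $\ell_m=\lambda_m+c_1\lambda_{m-1}+\dots+c_{m-1}\lambda_1$.
\end{proof}

\section{Proof of Theorems}\label{proofs}

Let $n>2(p+q)$. Choose integers $\alpha,\beta$ with
$$p\alpha-q\beta=1,\qquad 0\le\beta<p,$$
so that $1\le\alpha\le q$, and put
$$N=n-1-\alpha-\beta,\qquad a=qn_1-\alpha s,\qquad b=pn_1-\beta s.$$
Then $N\ge n-p-q>p+q\ge d$, and substituting $n-1=N+\alpha+\beta$ gives
\begin{equation}\label{ab}
da=qN-1,\qquad db=pN+1,\qquad a+b=sN.
\end{equation}
In particular $a>0$ and $b>p$. Also, the integers $qb-pa=s$ and $\alpha b-\beta a=n_1$ are coprime. Therefore
\begin{equation}\label{ab2}
a\ge1,\qquad b>\beta+1,\qquad \gcd(a,b)=1.
\end{equation}

We take $U=x^\alpha y^\beta W$ in \eqref{fam}, with $W$ homogeneous of degree $N$. After the monomial factor is cancelled, the definition of $\ell_m$ reads
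\begin{equation}\label{ell}
\ell_m(\xi)=\text{the coefficient of } x^{am+\alpha+1}y^{bm+\beta+1}\text{ in } RW^{ms-1}.
\end{equation}
The key fact is the following lemma, proved in Subsection~\ref{last}.

\begin{lemma}\label{rank}
For $W=(x+y)^N$, the forms $\ell_1,\dots,\ell_{n+1}$ are linearly independent.
\end{lemma}

\subsection{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $W=(x+y)^N$. By Lemmas~\ref{linear} and~\ref{rank}, the polynomial map
$$\mathbb R^{n+2}\to\mathbb R^{n+1},\qquad \xi\mapsto(L_{n_1},L_{2n_1},\dots,L_{(n+1)n_1}),$$
sends $0$ to $0$ and is a submersion there. Its image therefore contains a point $(0,\dots,0,\varepsilon)$ with $\varepsilon\ne0$. By Lemma~\ref{homog}, the corresponding real system \eqref{fam} has saddle order $(n+1)n_1=(n^2-1)/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The number $n'=n-r$ is a multiple of $p+q$ larger than $2(p+q)$, so $\gcd(n'-1,p+q)=1$. Theorem~\ref{T1} gives a system of degree $n'\le n$ and saddle order $n'^2-1$. If $r>0$ and degree exactly $n$ is wanted, multiply the vector field by $1+x^r$. This leaves the lowest term of $\dot H$, and hence the order, unchanged.
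\end{proof}

\subsection{Proof of Theorem \ref{T3} and Theorem \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $W=x^N+y^N$, and restrict $\xi$ to the plane on which $R=x^{\alpha+2}y^\beta(ux^N+vy^N)$. By \eqref{ell}, $\ell_m$ is then the coefficient of $x^{am-1}y^{bm+1}$ in
$$(ux^N+vy^N)W^{ms-1}=\frac1{msN}\,(ux\partial_x+vy\partial_y)W^{ms}.$$
So $\ell_m$ is a nonzero multiple of $(am-1)u+(bm+1)v$ if $N\mid bm+1$, and is zero otherwise. Since $db\equiv1\pmod N$ and $N>d$, the first two positive $m$ with $N\mid bm+1$ are $m_1=N-d$ and $m_2=2N-d$. The corresponding two forms are independent, because
$$(am_2-1)(bm_1+1)-(am_1-1)(bm_2+1)=(a+b)(m_2-m_1)\ne0.$$
Thus $\ell_{m_2}$ is not a linear combination of the earlier $\ell_m$. By Lemma~\ref{linear}, $\lambda_{m_2}$ is not a linear combination of the earlier $\lambda_m$.

If $L_{m_2n_1}$ belonged to $I_{m_2n_1-1}$, then on the family \eqref{fam} we would have $L_{m_2n_1}=\sum_{m<m_2}f_m(\xi)L_{mn_1}$ with polynomials $f_m$. Taking linear parts would give $\lambda_{m_2}=\sum_{m<m_2}f_m(0)\lambda_m$, which is impossible. Hence
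$$M_h^I(p,q,n)\ge(2N-d)n_1\ge\bigl(2n-3(p+q)\bigr)\frac{n-1}{d},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $n'=n-r$ as above. A relation $L_k\in I_{k-1}$ persists when the coefficients of $P$ and $Q$ in all degrees other than $n'$ are set to zero. So $M^I(p,q,n)\ge M_h^I(p,q,n')$, and Theorem~\ref{T3} applies to $n'$ with $d=1$.
\end{proof}

\subsection{Proof of Lemma \ref{rank}}\label{last}

Write $[t]_j=t(t-1)\cdots(t-j+1)$, with $[t]_0=1$. Thus $[t]_j=0$ exactly when $t$ is an integer with $0\le t<j$.

\begin{proof}[Proof of Lemma \ref{rank}]
For integers $A,B\ge0$ with $A+B\ge n+1$, the coefficient of $x^Ay^B$ in $x^{n+1-j}y^j(x+y)^{A+B-n-1}$ is
$$\frac{(A+B-n-1)!}{A!\,B!}\,[A]_{n+1-j}\,[B]_j .$$
This includes the cases $A<n+1-j$ and $B<j$, in which the coefficient is zero. The fraction does not depend on $j$. So by \eqref{ell}, $\ell_m(\xi)$ is a nonzero multiple of $\pi(m)$, where
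$$\pi(z)=\sum_{j=0}^{n+1}\xi_j\,[az+\alpha+1]_{n+1-j}\,[bz+\beta+1]_j$$
is a polynomial of degree at most $n+1$. Moreover $\pi(0)=0$: since $n+1>(\alpha+1)+(\beta+1)$, each $j$ satisfies $n+1-j>\alpha+1$ or $j>\beta+1$.

Suppose that $\ell_1(\xi)=\dots=\ell_{n+1}(\xi)=0$ and $\xi\ne0$. Then $\pi$ has the $n+2$ zeros $0,1,\dots,n+1$, so it vanishes identically. Let $j$ be the least index with $\xi_j\ne0$, and define the rational number $z$ by
\begin{equation}\label{z1}
bz+\beta+1=j.
\end{equation}
At this point the terms of $\pi$ with index above $j$ vanish, and we are left with $0=\pi(z)=\xi_j\,j!\,[az+\alpha+1]_{n+1-j}$. Hence $az+\alpha+1$ is an integer and
\begin{equation}\label{z2}
az+\alpha+1\le n-j.
\end{equation}
Now $az$ and $bz$ are integers and $\gcd(a,b)=1$, so $z$ is an integer. By \eqref{z1} and \eqref{ab2}, $bz\ge-(\beta+1)>-b$, so $z>-1$. Adding \eqref{z1} and \eqref{z2} and using \eqref{ab} gives $sNz\le N-1$, so $z<1$. Therefore $z=0$ and $j=\beta+1$.

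In particular $\xi_{\beta+1}\neq0$. So the $n+1$ forms $\ell_1,\dots,\ell_{n+1}$ have no nontrivial common zero on the $(n+1)$-dimensional space $\{\xi_{\beta+1}=0\}$, and they are linearly independent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bau} N. N. Bautin, On the number of limit cycles which appear with the variation of coefficients from an equilibrium position of focus or center type, \emph{Mat. Sbornik} 30 (1952), 181--196.

\bibitem{DLY} G. Dong, C. Liu and J. Yang, On the maximal saddle order of $p:-q$ resonant saddle, arXiv:1711.04093 (2017).

\bibitem{FSZ} A. Fronville, A. P. Sadovski and H. \.Zo\l\k{a}dek, Solution of the $1:-2$ resonant center problem in the quadratic case, \emph{Fund. Math.} 157 (1998), 191--207.

\bibitem{Kra} C. Krattenthaler, Advanced determinant calculus, \emph{S\'em. Lothar. Combin.} 42 (1999), Art. B42q; arXiv:math/9902004.

\bibitem{LR} J. Llibre and R. Rabanal, Planar real polynomial differential systems of degree $n>3$ having a weak focus of high order, \emph{Rocky Mountain J. Math.} 42 (2012), 657--693.

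\bibitem{QY} Y. Qiu and J. Yang, On the focus order of planar polynomial differential equations, \emph{J. Differential Equations} 246 (2009), 3361--3379.

\bibitem{RS} V. G. Romanovski and D. S. Shafer, On the center problem for $p:-q$ resonant polynomial vector fields, \emph{Bull. Belg. Math. Soc. Simon Stevin} 15 (2008), 871--887.

\end{thebibliography}

\end{document}
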